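\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\SetKwInput{KwInput}{Input}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{definition}[claim]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}

\title{Testing the Diameter Exactly in the General Model:\\ Even Versus Odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the task of distinguishing graphs of diameter at most $D$ from graphs that are $\eps$-far from having diameter at most $D$, with no bound on the degrees.
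Parnas and Ron (Random Struct.\ Algorithms 2002) solved a relaxed version with $\poly(1/\eps)$ queries. Their testers are only required to reject graphs that are far from a larger diameter, which lies between $D+4$ and $4D+2$.
Their work left open whether the relaxation is needed for a query complexity that is independent of the number of vertices, $n$.

We show that the answer is determined by the parity of $D$.
For every even $D$ there is a one-sided error tester, with no relaxation, that makes $2^{O(\eps^{-1}\log^2(1/\eps))}$ queries, and $2^{\Omega(1/\eps)}$ queries are necessary when $\eps\le 1/(50D)$.
For every odd $D\ge 3$ and every $\delta>0$ there is a constant $\eps>0$ for which $n^{3/4-\delta}$ queries are necessary, even with adaptivity, two-sided error and vertex-pair queries.
The hard graphs have maximum degree $O(\sqrt n)$, and for such graphs the exponent $3/4$ is optimal.
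For odd $D$ we also give a tester with sublinear query complexity on all graphs, and one whose query complexity is independent of $n$ on graphs of bounded arboricity.
\end{abstract}

\section{Introduction}

The diameter is among the first parameters that one wants to know about a network.
A property tester for the diameter receives a bound $D$ and query access to a graph. It should accept if every two vertices are at distance at most $D$, and reject if this cannot be achieved by adding an $\eps$-fraction of new edges.

The problem is meaningful only for sparse graphs, since a spanning star brings the diameter of any graph down to $2$.
On the other hand, large graphs of constant diameter must have vertices of large degree, so the problem does not fit the bounded-degree model~\cite{GR02} either.
It was for this problem that Parnas and Ron~\cite{PR02} introduced property testing in graphs with arbitrary degrees. With the addition of vertex-pair queries~\cite{KKR04}, their model became the general graph model.

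The testers of Parnas and Ron make $\poly(1/\eps)$ queries, but they are not testers in the standard sense.
They accept graphs of diameter at most $D$, and are guaranteed to reject only graphs that are $\eps$-far from diameter at most $\beta(D)$, where $D+4\le\beta(D)\le 4D+2$ depends on the tester.
To the best of our knowledge, it has remained open whether the property itself, that is, the case $\beta(D)=D$, can be tested with a number of queries that does not depend on the size of the graph.

We answer this question for every $D\ge 2$. Such a tester exists for all $\eps$ if and only if $D$ is even.

\subsection{Results}

Throughout, $D\ge2$ and $0<\eps\le 1/2$.
All our testers have one-sided error, and none of them needs to know the number of edges.
Both lower bounds hold for adaptive testers with two-sided error that use degree, neighbor and vertex-pair queries.

\begin{theorem}\label{thm:even}
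For even $D$, having diameter at most $D$ can be tested with $2^{O(\eps^{-1}\log^2(1/\eps))}$ degree and neighbor queries. The bound depends on neither $n$ nor $D$.
\end{theorem}

The exponent in Theorem~\ref{thm:even} is optimal up to the logarithmic factors.

\begin{theorem}\label{thm:evenlb}
Let $D$ be even and $\eps\le 1/(50D)$. For infinitely many $n$, every tester for diameter at most $D$ makes $2^{\Omega(1/\eps)}$ queries.
\end{theorem}

For odd $D$ the query complexity is polynomial in $n$, already for constant $\eps$.

\begin{theorem}\label{thm:oddlb}
For every odd $D\ge3$ and every $\delta\in(0,3/4)$ there is $\eps>0$ such that, for infinitely many $n$, every tester for diameter at most $D$ makes at least $n^{3/4-\delta}$ queries.
This holds even for graphs with $O(n)$ edges and maximum degree $O(\sqrt n)$, where the constants depend only on $D$ and $\delta$.
\end{theorem}

\begin{theorem}\label{thm:odd}
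For odd $D\geq 3$, having diameter at most $D$ can be tested with
\begin{enumerate}
\item $(\Gamma/\eps)^{O(\eps^{-1}\log(1/\eps))}$ queries, given an upper bound $\Gamma\ge1$ on the arboricity;\label{it:arb}
\item $\sqrt{n\Delta}\cdot\poly(1/\eps)$ queries, given an upper bound $\Delta\in[1,n]$ on the maximum degree;\label{it:deg}
\item $n^{1-\Omega(\eps/\log(1/\eps))}\cdot\poly(1/\eps)$ queries, on all graphs.\label{it:all}
\end{enumerate}
\end{theorem}

To sum up, for each fixed $D$ and all sufficiently small constant $\eps$, the complexity is exponential in $1/\eps$ and independent of $n$ when $D$ is even, and it lies between two powers of $n$ with exponents in $(0,1)$ when $D$ is odd.
By Item~\ref{it:deg}, the exponent in Theorem~\ref{thm:oddlb} cannot be improved for maximum degree $O(\sqrt n)$.
We do not know whether $3/4$ is also the right exponent when larger degrees are allowed.

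\subsection{Related Work}

\subsubsection{Property testing of the diameter}

Following~\cite{PR02}, Campagna, Guo and Rubinfeld~\cite{CGR13} gave a local reconstructor that turns a graph which is close to diameter $D$ into a graph of diameter at most $2D+2$. They derived from it a tolerant tester with $\beta(D)=4D+6$.
When $D$ is large compared with $1/\eps$, the problem is essentially that of testing connectivity, for which tight bounds were recently obtained by Palit, Pallavoor, Raskhodnikova and Varma~\cite{PPRV26}.
Goldreich~\cite{Gol21} discusses how little is known about the general graph model as a whole.

\subsubsection{Decreasing and approximating the diameter}

Alon, Gy\'arf\'as and Ruszink\'o~\cite{AGR00} studied how many edges must be added to a graph in order to reach a given diameter. Both they and Parnas and Ron join a small set of centers to a single vertex, and so do we.
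Hitting all large neighborhoods with a small set is a standard step in approximating the diameter~\cite{ACIM99}.
The connection between diameter $2$ and intersecting sets underlies the hardness result of Roditty and Vassilevska Williams~\cite{RV13}.

\subsubsection{Intersecting families and induced matchings}

Balogh, Bollob\'as and Narayanan~\cite{BBN15} used the set-pairs inequality of Bollob\'as~\cite{Bol65} to show that a family which is far from intersecting has many disjoint pairs.
We use the skew form of the inequality~\cite{Fra82,Kal84,Alo85} for a similar purpose.
Haviv and Parnas~\cite{HP24} test whether a uniform family is intersecting, in a model with membership queries.

Graphs that consist of many large induced matchings go back to Ruzsa and Szemer\'edi~\cite{RS78}. Fischer et al.~\cite{FLNRRS02} constructed such graphs with matchings of linear size in order to prove lower bounds for monotonicity testing with constant $\eps$, and Yoshida~\cite{Yos26} recently introduced a relaxed variant for the same purpose.
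We need a hypergraph variant, which we construct in Claim~\ref{clm:gadget}. Its use of inner products and Euclidean norms follows~\cite{Beh46,FLNRRS02,AMS13}.

\subsection{Comparison between our bounds and bounds in previous work}

The smallest relaxation in~\cite{PR02} is $\beta(D)=D+4$.
Theorem~\ref{thm:even} gives $\beta(D)=D$ for even $D$. Applied to $D+1$, it gives $\beta(D)=D+1$ for odd $D$.
Together with Theorem~\ref{thm:oddlb}, this shows that
\[
\beta(D)=2\lceil D/2\rceil
\]
is exactly the smallest value for which the query complexity can be independent of $n$ for every $\eps$.
The testers of~\cite{PR02} have a better dependence on $\eps$ than ours. Theorem~\ref{thm:evenlb} shows that a polynomial dependence is impossible when $\beta(D)=D$.
We are not aware of an earlier lower bound for this problem that grows with $n$ or is super-polynomial in $1/\eps$.

\subsection{High-level of Our Algorithm}

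Let $D=2r$. Two vertices are at distance at most $D$ exactly when their balls of radius $r$ intersect.
We call a vertex \emph{light} if its ball can be found with few queries, and \emph{heavy} otherwise.
The plan is to charge the heavy vertices to the distance from the property, and to look for witnesses only among the light ones. This technique was used, with edge deletions, for testing arboricity~\cite{ELR20} and triangle freeness~\cite{Lev21}.

A few added edges bring all heavy vertices to distance at most $r$ from a single vertex, which takes care of pairs of heavy vertices.
The difficulty is with a pair of one light and one heavy vertex.
Here we use the ball $Z$ of one light vertex. The balls of the other light vertices are supposed to meet $Z$, so it suffices to bring each heavy vertex to distance at most $r$ from \emph{every} vertex of $Z$.
This multiplies the cost by $|Z|$, and we pay for it by using a second, larger threshold.
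It follows that in a graph which is far from the property, no small set of vertices covers all pairs of light vertices with disjoint balls.
Since these balls are small, a set-pairs inequality implies that a constant fraction of all pairs are of this kind, and we find one by sampling.

For $D=2r+1$ the heavy vertices can still be set aside.
However, two light vertices are now close also when their balls are joined by an edge, and the edges between the balls can form a complicated pattern.
Bounded arboricity rules this out.

\subsection{Lower Bounds}

The lower bound for even $D$ is a birthday argument on pairs of complementary sets.

For odd $D$ we use $\Theta(\sqrt n)$ vertices of high degree. The edges between them encode a constant number of tables, each with roughly $\sqrt n$ rows and columns, over an alphabet whose size is a small power of $n$.
A vertex of low degree points either to one row of each table or to one column of each table, and it carries one symbol per table.
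Two such vertices are too far apart when their symbols agree with all the entries at which their rows and columns cross.
We plant $\Omega(n)$ disjoint pairs of this kind.
The natural way to find one is to read the rows of $n^{1/4}$ vertices and to compare them with $n^{3/4}$ vertices of the other side. We show that nothing is substantially better.

The encoding of the symbols is the delicate point. If a symbol were represented by a few non-edges, then adding these edges would repair all the planted pairs cheaply.
We represent it by an induced matching of linear size in a $12$-uniform hypergraph. A constant number of non-edges still identify the symbol, but there are linearly many disjoint ways to choose them.

\section{Preliminaries}

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m$ edges, and let $M=\max\{m,n\}$.
We write $B_j(v)=\{u:\dist(u,v)\le j\}$ and $\vol(S)=\sum_{v\in S}\deg(v)$, and we set $r=\lfloor D/2\rfloor\ge1$.
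The \emph{arboricity} of $G$ is the least number of forests that cover $E$. A graph of arboricity at most $\Gamma$ has an orientation with all out-degrees at most $\Gamma$.

We say that $G$ is \emph{$\eps$-far} if more than $\eps M$ edges must be added to it in order to obtain diameter at most $D$. Deleting edges never helps.\footnote{Normalizing by $m$ makes no real difference. If $m<n/4$ then most vertices are isolated, which $O(1)$ degree queries detect, and otherwise $M\le4m$. The graphs in our lower bounds have $M=m$.}
Since a spanning star has $n-1$ edges, every $\eps$-far graph satisfies
\begin{equation}\label{eq:sparse}
m<n/\eps .
\end{equation}

A tester is given $V$, $D$ and $\eps$. It may ask for the degree of a vertex, for the $i$-th neighbor of a vertex, and whether two given vertices are adjacent.
With probability at least $2/3$, it must accept if the diameter is at most $D$ and reject if $G$ is $\eps$-far.
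It has \emph{one-sided error} if it never rejects a graph of diameter at most $D$.

For the lower bounds we use the following standard observation. The \emph{advantage} of an algorithm on two distributions is the absolute difference between its acceptance probabilities on them.

\begin{claim}\label{clm:yao}
Suppose that a graph drawn from $\Dyes$ has diameter at most $D$ with probability at least $0.9$, and that a graph drawn from $\Dno$ is $\eps$-far with probability at least $0.9$. Then every tester has advantage at least $1/5$ on these distributions.
\end{claim}
\begin{proof}
It accepts with probability at least $0.9\cdot\frac23=0.6$ on $\Dyes$, and at most $0.9\cdot\frac13+0.1=0.4$ on $\Dno$.
\end{proof}

\section{The Algorithm}

\subsection{First Step: setting aside the heavy vertices}

\begin{definition}
A vertex $v$ is \emph{$K$-heavy} if $\vol(B_{r-1}(v))>K$, and \emph{$K$-light} otherwise.
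\end{definition}

If $v$ is $K$-light then $|B_r(v)|\le K+1$.
Consider a breadth-first search from $v$ that scans the vertices of $B_{r-1}(v)$, and stops as soon as the sum of their degrees exceeds $K$.
With $O(K)$ degree and neighbor queries, it either reports that $v$ is $K$-heavy or returns $B_r(v)$.

For $x\in(0,1/4]$ let $\kappa(x)$ be the least integer $K\ge3$ with $3\ln K/K\le x$. Thus $\kappa(x)=O(x^{-1}\log(1/x))$.

\begin{claim}\label{clm:hit}
Let $U\subseteq V$, and suppose that every $v\in U$ is assigned a set $F_v\subseteq V$ with $\vol(F_v)>\kappa(x)$.
Then some set of at most $xM$ vertices meets every $F_v$.
\end{claim}
\begin{proof}
Let $K=\kappa(x)$, and select each vertex $a$ independently with probability $\min\{1,\deg(a)\ln K/K\}$.
Each $F_v$ is missed with probability at most $\exp(-\vol(F_v)\ln K/K)\le 1/K$.
Add one vertex from each set that was missed.
The expected size of the result is at most $2m\ln K/K+n/K\le xM$.
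\end{proof}

For the rest of this section let
\[
K_1=\kappa(\eps/2),\qquad \gamma=\frac{\eps}{4(K_1+1)},\qquad K_2=\kappa(\gamma).
\]
Then $K_1=O(\eps^{-1}\log(1/\eps))$ and $K_1\le K_2=\poly(1/\eps)$.

\begin{definition}[\bf Conflicts and covers]
An ordered pair $(u,v)$ is a \emph{conflict} if $\dist(u,v)>D$, the vertex $u$ is $K_1$-light, and the vertex $v$ is $K_2$-light (for even $D$) or $K_1$-light (for odd $D$).
A \emph{cover} is a set that contains at least one vertex of every conflict.
\end{definition}

For even $D$, we have $\dist(u,v)\le D$ if and only if $B_r(u)$ and $B_r(v)$ intersect. Hence $O(K_2)$ degree and neighbor queries decide whether $(u,v)$ is a conflict.
For odd $D$, we have $\dist(u,v)\le D$ if and only if the two balls intersect or are joined by an edge. Hence $O(K_1^2)$ queries, including vertex-pair queries, suffice.

\begin{claim}\label{clm:covereven}
If $D$ is even and $G$ is $\eps$-far, then every cover has more than $\gamma n$ vertices.
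\end{claim}
\begin{proof}
Let $C$ be a cover. By Claim~\ref{clm:hit} there are sets $S_1$ and $S_2$, with $|S_1|\le\eps M/2$ and $|S_2|\le\gamma M$, such that every $K_i$-heavy vertex is at distance at most $r-1$ from $S_i$.
Call a vertex \emph{remote} if it is $K_1$-light and not in $C$.
If there is a remote vertex, fix one, $u_0$, and let $Z=B_r(u_0)$. Otherwise let $Z$ consist of one arbitrary vertex.
Fix $z\in Z$. Join $z$ to all of $S_1$, and join every vertex of $Z$ to all of $S_2\cup C$, omitting loops and existing edges.

We check that the new graph has diameter at most $2r$.
A vertex that is not remote is at distance at most $r-1$ from $S_1\cup C$, and hence at most $r$ from $z$. So any two such vertices are at distance at most $2r$.
Now let $u$ be remote and let $v$ be arbitrary.
If $v$ is $K_2$-light and not in $C$, then $(u,v)$ is not a conflict, and $\dist(u,v)\le 2r$ already in $G$.
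Otherwise $v$ is at distance at most $r-1$ from $S_2\cup C$, and hence at most $r$ from every vertex of $Z$.
Since $(u_0,u)$ is not a conflict, some vertex of $Z$ is at distance at most $r$ from $u$. So again the distance between $u$ and $v$ is at most $2r$.

As $G$ is $\eps$-far,
\[
\eps M<\eps M/2+(K_1+1)(\gamma M+|C|)=3\eps M/4+(K_1+1)|C| ,
\]
which gives $|C|>\gamma M\ge\gamma n$.
\end{proof}

\begin{claim}\label{clm:coverodd}
If $D$ is odd, $G$ is $\eps$-far and $n\ge4(K_1+1)/\eps$, then every cover has more than $\eps n/4$ vertices.
\end{claim}
\begin{proof}
Let $C$ be a cover, and let heavy and light refer to $K_1$.
Assign the set $B_{r-1}(v)$ to each heavy $v$, and the set $B_r(v)$ to each light $v$ with $\vol(B_r(v))>K_1$.
By Claim~\ref{clm:hit}, some set $S$ of size at most $\eps M/2$ meets all these sets.
If there is a vertex $u_0\notin C$ with $\vol(B_r(u_0))\le K_1$, fix one and let $Z=B_{r+1}(u_0)$. Otherwise let $Z=\emptyset$. In both cases $|Z|\le K_1+1$.
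Join an arbitrary vertex $z$ to all of $S\cup Z\cup C$.

Heavy vertices and vertices of $C$ are now at distance at most $r$ from $z$.
Let $v\notin C$ be light. If $\vol(B_r(v))>K_1$ then $v$ is at distance at most $r$ from $S$.
Otherwise $u_0$ exists and $(u_0,v)$ is not a conflict, so $v$ is at distance at most $r$ from $Z$.
Thus every vertex is at distance at most $r+1$ from $z$.
It follows that two vertices are at distance at most $2r+1$ if one of them is heavy or in $C$.
The remaining pairs are not conflicts, so they were at distance at most $2r+1$ to begin with.
Therefore $\eps M<\eps M/2+K_1+1+|C|$, and $|C|>\eps n/4$.
\end{proof}

\subsection{Second Step: from large covers to many conflicts}

\begin{definition}
A \emph{ladder} of length $t$ is a sequence of conflicts $(u_1,v_1),\dots,(u_t,v_t)$ such that $\dist(u_i,v_j)\le D$ whenever $i<j$.
\end{definition}

\begin{claim}\label{clm:many}
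If every cover has more than $\eta n$ vertices and no ladder is longer than $\tau$, then there are at least $\eta^2n^2/(4\tau)$ conflicts.
\end{claim}
\begin{proof}
Call $u$ \emph{popular} if it is the first vertex of more than $\eta n/(2\tau)$ conflicts. It suffices to show that more than $\eta n/2$ vertices are popular.
Suppose not, and let $C$ initially be the set of popular vertices.
While there is a conflict $(u,v)$ with $u,v\notin C$, append it to a list, and add to $C$ every $v'$ for which $(u,v')$ is a conflict.
If $(u_i,v_i)$ precedes $(u_j,v_j)$ in the list, then $(u_i,v_j)$ is not a conflict, and so $\dist(u_i,v_j)\le D$. Thus the list is a ladder, and there are at most $\tau$ steps.
Each step adds at most $\eta n/(2\tau)$ vertices, because $u$ is not popular.
We end with a cover of size at most $\eta n$, a contradiction.
\end{proof}

\begin{claim}\label{clm:ladder}
For even $D$, no ladder is longer than $(K_2+3)^{2K_1+2}$.
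For odd $D$ and arboricity at most $\Gamma$, no ladder is longer than $((K_1+1)(\Gamma+1)+2)^{2K_1+2}$.
\end{claim}
\begin{proof}
We apply Claim~\ref{clm:setpairs} from the appendix.
For even $D$, take $E_i=B_r(u_i)$, $F'_i=B_r(v_i)$ and $E'_i=F_i=\emptyset$.

For odd $D$, orient $G$ with out-degrees at most $\Gamma$. For a $K_1$-light vertex $v$, let $B^+(v)$ consist of $B_r(v)$ and the out-neighbors of its vertices, so that $|B^+(v)|\le(K_1+1)(\Gamma+1)$.
Two such vertices $u,v$ are at distance at most $D$ if and only if $B_r(u)$ meets $B^+(v)$ or $B^+(u)$ meets $B_r(v)$.
Take $E_i=B_r(u_i)$, $E'_i=B^+(u_i)$, $F_i=B_r(v_i)$ and $F'_i=B^+(v_i)$.
\end{proof}

\subsection{Putting things together: the tester for even diameter}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwInput{Query access to $G$, and parameters $D$, $\eps$, $\eta$ and $\tau$}
\For{$i=1$ \textbf{to} $\lceil 8\tau/\eta^2\rceil$}{
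Choose $u,v\in V$ uniformly and independently\;
If $(u,v)$ is a conflict then return {\rm REJECT}\;
}
Return {\rm ACCEPT}\;
\caption{Look for a conflict among random pairs}\label{alg:pairs}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Run Algorithm~\ref{alg:pairs} with $\eta=\gamma$ and $\tau=(K_2+3)^{2K_1+2}$.
A graph of diameter at most $D$ has no conflicts and is always accepted.
If $G$ is $\eps$-far then, by Claims~\ref{clm:covereven}, \ref{clm:many} and~\ref{clm:ladder}, each iteration finds a conflict with probability at least $\eta^2/(4\tau)$. So $G$ is accepted with probability at most $e^{-2}$.
The number of queries is $O(K_2\tau/\gamma^2)=2^{O(\eps^{-1}\log^2(1/\eps))}$.
\end{proof}

\subsection{The testers for odd diameter}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $K=K_1$ and $c=32(K+2)/\eps$.
If $n<c^2$, we read the whole graph with $\poly(1/\eps)$ queries. Assume that $n\ge c^2$, so that Claim~\ref{clm:coverodd} applies.

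\emph{Item~\ref{it:arb}.} Run Algorithm~\ref{alg:pairs} with $\eta=\eps/4$ and with the second bound of Claim~\ref{clm:ladder} as $\tau$. The analysis is the one above, with Claim~\ref{clm:coverodd} in place of Claim~\ref{clm:covereven}.

For the other two items, note that the vertices of a maximal family of vertex-disjoint conflicts form a cover. Hence an $\eps$-far graph has a family $\mathcal F$ of at least $\eps n/8$ vertex-disjoint conflicts.
For $x\in[c,n]$, \emph{sampling at scale $x$} means putting each vertex in a set $U$ with probability $c/x$ and in a set $U'$ with probability $x/n$, all independently.
Any fixed family of at least $4n/c=\eps n/(8(K+2))$ vertex-disjoint conflicts then has a member in $U\times U'$ with probability at least $1-(1-c/n)^{4n/c}\ge1-e^{-4}$.
Below we bound the expected number of queries on $\eps$-far graphs. The tester stops and accepts once it exceeds ten times this bound, which lowers the rejection probability by at most $1/10$.

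\emph{Item~\ref{it:deg}.} Sample at scale $x=\sqrt{n\Delta}$, and find $B_r(v)$ for every $K$-light $v\in U\cup U'$.
For every $K$-light $u\in U$, read the adjacency lists of all vertices of $B_r(u)$.
This reveals all conflicts in $U\times U'$, and we reject if there is one.
The expected number of queries is $O(K\Delta cn/x+Kx)=O(Kc\sqrt{n\Delta})$.

\emph{Item~\ref{it:all}.} Let $\rho=n^{1/(3K+9)}$. We show that $(n/\rho)\cdot\poly(1/\eps)$ queries suffice.
If $\rho<c$, we query all the degrees, accept if~\eqref{eq:sparse} fails, and otherwise read the whole graph. This takes $O(n/\eps)=O(cn/(\eps\rho))$ queries.
If $\rho\ge c$, we run Algorithm~\ref{alg:scales}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwInput{Query access to $G$, and parameters $D$ and $\eps$}
\For{$t=1$ \textbf{to} $K+2$}{
Sample $U$ and $U'$ at scale $x=\rho^{3t}$, and discard their $K$-heavy vertices\;
Discard each $u\in U$ for which $B_r(u)$ has a vertex with degree in $(x/\rho,\,x\rho^2]$\label{st:gap}\;
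Let $A=\bigcup_{u\in U}B_r(u)$ and $A'=\bigcup_{v\in U'}B_r(v)$\;
Read the adjacency lists of all $a\in A$ with $\deg(a)\le x/\rho$, and of all $b\in A'$ with $\deg(b)\le n/(x\rho)$\label{st:lists}\;
Query every pair that consists of one of the other vertices of $A$ and one of the other vertices of $A'$\label{st:pairs}\;
If $U\times U'$ contains a conflict then return {\rm REJECT}\;
}
Return {\rm ACCEPT}\;
\caption{Look for a conflict at several scales}\label{alg:scales}
\end{algorithm}

Steps~\ref{st:lists} and~\ref{st:pairs} reveal all edges between $A$ and $A'$, and hence all conflicts in $U\times U'$.
Suppose that $G$ is $\eps$-far.
The $K+2$ intervals used in Step~\ref{st:gap} are disjoint, while $|B_r(u)|\le K+1$ for every $(u,v)\in\mathcal F$. So each such $u$ passes Step~\ref{st:gap} for some $t$.
Hence there is one value of $t$ that works for at least $|\mathcal F|/(K+2)\ge 4n/c$ members of $\mathcal F$, and this iteration rejects with probability at least $1-e^{-4}$.

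Consider the cost of one iteration. Since $\rho\le x\le n/\rho$, the two samples have expected size at most $cn/\rho$, and the searches cost $O(Kcn/\rho)$ in expectation.
The expected cost of Step~\ref{st:lists} is at most
\[
(K+1)\Big(\frac{cn}{x}\cdot\frac{x}{\rho}+x\cdot\frac{n}{x\rho}\Big)=O(Kcn/\rho).
\]
In Step~\ref{st:pairs}, the vertices taken from $A$ have degree greater than $x\rho^2$, and those taken from $A'$ have degree greater than $n/(x\rho)$. By~\eqref{eq:sparse}, the number of pairs is at most
\[
\frac{2m}{x\rho^2}\cdot\frac{2mx\rho}{n}\le\frac{4n}{\eps^2\rho}.\qedhere
\]
\end{proof}

\section{Lower Bounds}

\subsection{Lower bound of $2^{\Omega(1/\eps)}$ for any even $D$}

\begin{proof}[Proof of Theorem~\ref{thm:evenlb}]
Let $d=\lfloor 1/(50\eps)\rfloor\ge2$, and let $N$ be sufficiently large.
Given $d$-subsets $F_1,\dots,F_N$ of $H=[2d]$, we build a graph as follows.
The set $H$ is a clique. For each $i$ there are three more vertices $v_i$, $v'_i$ and $v''_i$, which are joined, respectively, to
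\[
F_i,\qquad H\setminus\{\min F_i\},\qquad (H\setminus F_i)\cup\{\min F_i\}.
\]
In addition, $v_i$ is the first vertex of a pendant path with $r-1$ edges.
Every vertex of $H$ is adjacent to exactly two of $v_i,v'_i,v''_i$, and we reserve for them two fixed positions in its adjacency list.
Consequently, each query can be answered by reading at most one of the sets $F_i$.
We have $M\le(4d+r)N$ and $r\le 1/(100\eps)$, so $\eps M\le0.09N$.

The $d$-subsets of $H$ form $P=\frac12\binom{2d}{d}\ge2^{d-1}$ complementary pairs.
In both distributions, each index $i$ chooses one of these pairs uniformly and independently, and a fair bit decides which of the two sets is $F_i$.
In $\Dyes$ there is one independent bit for each complementary pair. In $\Dno$ there is one for each index.

Under $\Dyes$ every two sets $F_i,F_j$ intersect. Each $v'_i$ and each $v''_i$ has more than $d$ neighbors in $H$. So the graph without the paths has diameter at most $2$, and the whole graph has diameter at most $2r$.

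Under $\Dno$, with probability $1-o(1)$ each $d$-set occurs at least $N/(4P)$ times. Then there are at least $N/4$ disjoint pairs $\{i,j\}$ with $F_i\cap F_j=\emptyset$.
For such a pair, the last vertices of the two paths stay at distance at least $2(r-1)+3>D$ unless an added edge touches one of these paths.
Hence at least $N/8>\eps M$ edges must be added.

An algorithm that reads $q$ of the sets has identically distributed views in the two cases until it meets two indices that chose the same complementary pair. This happens with probability at most $q^2/P$.
By Claim~\ref{clm:yao}, a tester needs $q^2\ge P/5$.
\end{proof}

\subsection{Lower bound of $n^{3/4-\delta}$ for any odd $D\ge3$}

Fix an even integer $h\ge\max\{20,3/\delta\}$, and let $L=8h^2$.
All other parameters depend on an integer $k$, which tends to infinity while $D$ and $h$ stay fixed:
\begin{gather*}
W=k^k,\qquad g=2^{k-1}k^{3k},\qquad s=W^{h^2},\qquad N=s^2Wg,\\
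R_1=20LsW,\qquad R_2=20Lsg,\qquad \sigma=s/W^{7h},\qquad q=s^{3/2}/W^{5h}.
\end{gather*}
For large $k$ we have $W\le g\le W^4$, the number $N$ is even and at most $s^3$, and $s\le R_1\le R_2\le N/s$.

We first construct the encoding of symbols. We then prove a lower bound for a problem about tables, and finally we turn tables into graphs.

\subsubsection{Encoding symbols by induced matchings}

\begin{claim}\label{clm:gadget}
There is a set $X$ of size $24g$, and for each $w\in\Z_W$ a subset $X_w\subseteq X$ with a partition into blocks $P_{w,1},\dots,P_{w,g}$ of size $12$, such that $P_{w,y}\subseteq X_{w'}$ only if $w=w'$.
\end{claim}
\begin{proof}
In this proof, identify the symbols with the integer vectors in $\{0,\dots,k-1\}^k$.
For $x\in\Z_{k^3}^k$ let
\[
f_1(x,w)=\langle x,w\rangle \bmod k^3,\qquad f_2(x,w)=\big(\langle x,w\rangle-\|w\|^2\big) \bmod k^3,
\]
and for $j\in[3]$ let $f_{i,j}(x,w)\in\Z_k$ be the $j$-th digit of $f_i(x,w)$ in base $k$.
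Let $X$ be the set of all tuples $(i,j,o,x,Y)$ with $i\in[2]$, $j\in[3]$, $o\in\{0,1\}$, $x\in\Z_{k^3}^k$ and $Y\subseteq\Z_k$. Define
\[
X_w=\{(i,j,o,x,Y)\in X: f_{i,j}(x,w)\in Y\}.
\]
The blocks of $X_w$ are indexed by the $g$ pairs $(x,S)$ with $x\in\Z_{k^3}^k$ and $S\subseteq\Z_k\setminus\{0\}$.
Given such a pair, put $x_1=x$, $x_2=x+2w$, $S_0=S\cup\{0\}$ and $S_1=\Z_k\setminus S$. The block is
\[
\big\{\,(i,\,j,\,o,\,x_i,\,f_{i,j}(x_i,w)+S_o)\ :\ i\in[2],\ j\in[3],\ o\in\{0,1\}\,\big\}.
\]
Each map $x\mapsto x_i$ is a bijection, and each map $S\mapsto S_o$ is a bijection onto the subsets of $\Z_k$ that contain $0$. Hence the blocks partition $X_w$.

Suppose that this block is contained in $X_{w'}$.
Since $S_0\cap S_1=\{0\}$, we get $f_{i,j}(x_i,w')=f_{i,j}(x_i,w)$ for all $i$ and $j$, and so $f_i(x_i,w')=f_i(x_i,w)$ for $i=1,2$.
Modulo $k^3$,
\[
f_2(x_2,w')-f_1(x_1,w')\equiv 2\langle w,w'\rangle-\|w'\|^2=\|w\|^2-\|w-w'\|^2 ,
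\]
whereas $f_2(x_2,w)-f_1(x_1,w)\equiv\|w\|^2$.
Thus $k^3$ divides $\|w-w'\|^2$. As $\|w-w'\|^2\le k(k-1)^2<k^3$, we conclude that $w=w'$.
\end{proof}

\subsubsection{A planted problem on tables}

There will be $L$ tables of size $R_1\times R_2$.
A \emph{row} is an element of $[L]\times[R_1]$, a \emph{column} is an element of $[L]\times[R_2]$, and an \emph{entry} is an element of $[L]\times[R_1]\times[R_2]$.
We use maps $a_\ell:[N]\to[R_1]$ and $b_\ell:[N]\to[R_2]$ for $\ell\in[L]$.
The \emph{rows of $i$} are the $L$ pairs $(\ell,a_\ell(i))$, the \emph{columns of $j$} are the $L$ pairs $(\ell,b_\ell(j))$, and the \emph{entries of $(i,j)$} are the $L$ triples $(\ell,a_\ell(i),b_\ell(j))$.

\begin{claim}\label{clm:maps}
For large $k$, the maps can be chosen so that the following hold.
\begin{enumerate}
\item Every row belongs to at most $2N/R_1$ indices, and every column to at most $2N/R_2$ indices.\label{it:bal}
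\item For every set $Y$ of at most $\sigma$ rows, at most $|Y|$ indices have $h$ or more of their rows in $Y$. The same is true for columns.\label{it:exp}
\end{enumerate}
\end{claim}
\begin{proof}
Choose all the values uniformly and independently. We treat rows, and the argument for columns is identical.
Since $N/R_1\ge s$, Chernoff's bound shows that Item~\ref{it:bal} fails with probability at most $LR_1e^{-s/3}=o(1)$.
Fix a set $Y$ of $y$ rows, where $1\le y\le\sigma$. A given index has $h$ or more rows in $Y$ with probability at most $2^L(\sigma/s)^h=2^Ls^{-7}$.
By a union bound over $Y$ and over sets of $y$ indices, Item~\ref{it:exp} fails with probability at most
\[
\sum_{y\ge1}\big(LR_1\cdot N\cdot 2^Ls^{-7}\big)^y\le\sum_{y\ge1}\big(L2^L/s\big)^y=o(1).\qedhere
\]
\end{proof}

Fix such maps. They are known to the algorithm.
An \emph{instance} is an assignment to the following \emph{variables}: a symbol $T_\ell(a,b)\in\Z_W$ for each entry $(\ell,a,b)$, a vector $w(i)\in\Z_W^L$ for each $i\in[N]$, and a vector $c(j)\in\Z_W^L$ for each $j\in[N]$.
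A whole vector counts as one variable, and we identify an entry with its variable.
The \emph{difference} of the pair $(i,j)$ is the vector $e(i,j)\in\Z_W^L$ given by
\[
e_\ell(i,j)=T_\ell(a_\ell(i),b_\ell(j))-w_\ell(i)-c_\ell(j).
\]

\begin{definition}[\bf The distributions $\Dyes$ and $\Dno$]
Choose, uniformly and independently, two sequences $i_1,\dots,i_{N/2}$ and $j_1,\dots,j_{N/2}$, each consisting of distinct elements of $[N]$. The pairs $(i_p,j_p)$ are called \emph{planted}.
Choose all variables other than the vectors $w(i_p)$ uniformly and independently.
Finally, for each $p$, draw an independent vector in $\{0,1\}^L$ and set $w(i_p)$ so that $e(i_p,j_p)$ equals this vector.
In $\Dyes$ the vector is uniform among those of odd Hamming weight, and in $\Dno$ it is uniform among those of even Hamming weight.
\end{definition}

As in the lower bound for bipartiteness in~\cite{GR02}, the two distributions differ only in parities, which a partial view does not reveal.
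We say that a set of variables \emph{exposes} $(i,j)$ if it contains $w(i)$, $c(j)$, and at least $2h$ of the entries of $(i,j)$.

\begin{claim}\label{clm:expose}
For large $k$, a set $Q$ of at most $q$ variables exposes at most $3Lq^2/\sigma$ pairs.
\end{claim}
\begin{proof}
The \emph{load} of a row is the number of its entries that are in $Q$. Let $\lambda_i$ be the $h$-th largest load among the rows of $i$.
For $x\ge q/\sigma$, at most $q/x\le\sigma$ rows have load $x$ or more. By Item~\ref{it:exp} of Claim~\ref{clm:maps},
\begin{equation}\label{eq:tail}
|\{i:\lambda_i\ge x\}|\le q/x\qquad\text{for all }x\ge q/\sigma .
\end{equation}
Since $\sigma^2/q=W^{h^2/2-9h}\ge L$, we may take $x=\sigma/L$.
So at most $Lq/\sigma$ indices $i$ have $\lambda_i\ge\sigma/L$. Each is the first index of at most $q$ exposed pairs, which gives at most $Lq^2/\sigma$ pairs.

Now let $\lambda_i<\sigma/L$, and ignore the $h-1$ most loaded rows of $i$.
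The entries of $Q$ in the other rows of $i$ lie in a set $Y$ of at most $L\lambda_i\le\sigma$ columns.
If $(i,j)$ is exposed then at least $h$ columns of $j$ are in $Y$. By Claim~\ref{clm:maps}, there are at most $L\lambda_i$ such indices $j$.
Let $I=\{i:w(i)\in Q\}$, so that $|I|\le q$. By~\eqref{eq:tail},
\[
\sum_{i\in I}\lambda_i=\sum_{x=1}^{q}|\{i\in I:\lambda_i\ge x\}|\le\frac q\sigma\cdot q+q(1+\ln q)\le\frac{2q^2}{\sigma},
\]
where the last step uses $q/\sigma\ge\sqrt s$. This gives at most $2Lq^2/\sigma$ further pairs.
\end{proof}

\begin{claim}\label{clm:indist}
An adaptive algorithm that reads at most $q/(L+1)$ variables has advantage $o(1)$ on $\Dyes$ and $\Dno$.
\end{claim}
\begin{proof}
We pass from $\Dyes$ to $\Dno$ in $N/2$ steps, where step $p$ changes the weight of $e(i_p,j_p)$ from odd to even.
Consider one step. Fix the coins of the algorithm, the other planted pairs, and their differences.
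For each of the other planted pairs $(i',j')$, the vector $w(i')$ can be computed from $c(j')$ and the $L$ entries of $(i',j')$. We therefore remove these variables $w(i')$, and simulate each access to one of them by $L+1$ accesses.
The result is a decision tree of depth at most $q$ over the remaining variables.

Let $\mu$ be the uniform distribution on the remaining variables.
The $p$-th planted pair is uniform in a set $I_0\times J_0$ with $|I_0|=|J_0|>N/2$.
Given that it equals $(i,j)$, let $\mu^0_{ij}$ and $\mu^1_{ij}$ be the distributions of the remaining variables for even and for odd weight.
Under both, all variables except $w(i)$ are uniform and independent.

Fix a set $Q$ of variables that does not expose $(i,j)$. We claim that $\mu^0_{ij}$ and $\mu^1_{ij}$ have the same marginal on $Q$, and that this marginal is pointwise at most $W^{2h}$ times the uniform one.
If $w(i)\notin Q$, the marginal is uniform.
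If $c(j)\notin Q$, it is again uniform, because $c(j)$ masks $w(i)$.
Otherwise $Q$ contains the $\ell$-th entry of $(i,j)$ only for $\ell$ in a set $\Lambda$ of size less than $2h<L$.
For $\ell\notin\Lambda$, the missing entry masks $w_\ell(i)$, which is therefore uniform and independent of everything else in $Q$.
The restriction of $e(i,j)$ to $\Lambda$ is uniform in $\{0,1\}^\Lambda$ for either parity. So the two marginals agree, and their density relative to the uniform distribution is at most $(W/2)^{|\Lambda|}$.

Now cut the decision tree just before any query after which the variables read would expose $(i,j)$.
Each leaf of the cut tree corresponds to an assignment to a set that does not expose $(i,j)$.
Hence it has the same probability under $\mu^0_{ij}$ and $\mu^1_{ij}$, and this probability is at most $W^{2h}$ times its probability under $\mu$.
The advantage of the original tree on $\mu^0_{ij}$ and $\mu^1_{ij}$ is thus at most the probability of reaching a cut, which is at most
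\[
W^{2h}\cdot\Pr_\mu\big[\text{the variables read by the original tree expose }(i,j)\big].
\]
By Claim~\ref{clm:expose}, the probabilities in this expression sum to at most $3Lq^2/\sigma=3Ls^2W^{-3h}$ over all $(i,j)$.
Averaging over $I_0\times J_0$ and summing over the steps, the total advantage is at most
\[
\frac N2\cdot\frac{W^{2h}\cdot3Ls^2W^{-3h}}{(N/2)^2}\le 6L\,W^{-h}=o(1).\qedhere
\]
\end{proof}

\subsubsection{From tables to graphs}

Recall that $D=2r+1$. An instance defines the following graph.

\begin{enumerate}
\item Let $\cA=[L]\times[R_1]\times X$ and $\cB=[L]\times[R_2]\times\Z_W$ be disjoint sets of vertices. Each of them is a clique.
Every $\alpha\in\cA$ and every $\beta\in\cB$ has a copy, denoted $\alpha'$ and $\beta'$.
One more vertex $z$ is adjacent to all of $\cA\cup\cB$ and to all the copies. These vertices together form the \emph{core}.

\item Call $\alpha=(\ell,a,x)$ and $\beta=(\ell',b,c)$ \emph{linked} if $\ell=\ell'$ and $x\notin X_{T_\ell(a,b)-c}$.
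If they are linked we add the edges $\{\alpha,\beta\}$ and $\{\alpha',\beta'\}$, and otherwise we add $\{\alpha,\beta'\}$ and $\{\alpha',\beta\}$.
This switch is a standard way of keeping the degrees fixed (see, e.g.,~\cite{ER18}).

\item For $i\in[N]$, $t\in\Z_W$ and $y\in[g]$ there is a vertex $u_{i,t,y}$. It is adjacent to $(\ell,a_\ell(i),x)\in\cA$ for all $\ell\in[L]$ and $x\in P_{w_\ell(i)-t,\,y}$.

\item For $j\in[N]$, $t\in\Z_W$ and $y\in[g]$ there is a vertex $v_{j,t,y}$. It is adjacent to $(\ell,b_\ell(j),c_\ell(j)+t)\in\cB$ for all $\ell\in[L]$.

\item Each $u_{i,t,y}$ and each $v_{j,t,y}$ is the first vertex of its own pendant path with $r-1$ edges.
\end{enumerate}

Let $\nu=sWg$, so that $NWg=\nu^2$.

\begin{claim}\label{clm:simulate}
The graph has $n=\Theta(\nu^2)$ vertices, $O(\nu^2)$ edges and maximum degree $O(\nu)$.
Its adjacency lists can be ordered so that every query is answered by reading at most one variable.
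\end{claim}
\begin{proof}
We have $|\cA|=480L^2\nu$ and $|\cB|=20L^2\nu$. Outside the core there are $2r\nu^2$ vertices, each of degree at most $12L+1$. This gives the bounds on the numbers of vertices and edges.

We index the positions of every adjacency list by a set that does not depend on the instance. The edges of the cliques, the edges at $z$ and the edges of the paths do not depend on the instance, and they get fixed positions.
The lists of $\alpha$ and of $\alpha'$ have one position for each $\beta\in\cB$, which holds $\beta$ or $\beta'$ according to at most one entry. The lists of $\beta$ and $\beta'$ are treated symmetrically.
The list of $\alpha=(\ell,a,x)$ also has one position for each pair $(i,w)$ with $a_\ell(i)=a$ and $x\in X_w$. It holds $u_{i,t,y}$, where $t=w_\ell(i)-w$ and $P_{w,y}$ is the block of $X_w$ that contains $x$. So it is determined by $w(i)$.
The list of $\beta=(\ell,b,c)$ also has one position for each pair $(j,y)$ with $b_\ell(j)=b$. It holds $v_{j,\,c-c_\ell(j),\,y}$, which is determined by $c(j)$.
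The lists of $u_{i,t,y}$ and $v_{j,t,y}$ are determined by $w(i)$ and by $c(j)$, respectively.

Thus all degrees are independent of the instance, and a neighbor query depends on at most one variable. By the definition of the edges, so does a vertex-pair query.
Finally, by Item~\ref{it:bal} of Claim~\ref{clm:maps}, a vertex of the core has at most $\max\{2NW/R_1,\,2Ng/R_2\}\le\nu$ neighbors outside the core.
\end{proof}

Let $u=u_{i,t,y}$ and $v=v_{j,t',y'}$. These vertices are not adjacent and have no common neighbor. Their distance is $3$ exactly when some neighbor of $u$ in $\cA$ is linked to some neighbor of $v$ in $\cB$.
There is no such link if and only if, for every $\ell$,
\[
P_{w_\ell(i)-t,\,y}\subseteq X_{T_\ell(a_\ell(i),b_\ell(j))-c_\ell(j)-t'} .
\]
By Claim~\ref{clm:gadget}, we obtain
\begin{equation}\label{eq:key}
\dist(u_{i,t,y},v_{j,t',y'})>3\quad\Longleftrightarrow\quad e_\ell(i,j)=t'-t\ \text{ for all }\ell\in[L].
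\end{equation}

\begin{claim}\label{clm:yes}
Under $\Dyes$, the graph has diameter at most $D$ with probability $1-o(1)$.
\end{claim}
\begin{proof}
Every vertex is at distance at most $r+1$ from $z$, and hence at most $r+2\le D$ from every vertex of the core.
Since $\cA$ is a clique, two vertices on paths of $u$-vertices are at distance at most $2r+1$. The same holds for paths of $v$-vertices.
By~\eqref{eq:key}, the remaining pairs are at distance at most $2(r-1)+3=D$, provided that no difference $e(i,j)$ has all its coordinates equal.

The difference of a planted pair is a $0/1$ vector of odd weight and even length, so its coordinates are not all equal.
If $(i,j)$ is not planted, then $c(j)$ is independent of $w(i)$ and the tables, and so $e(i,j)$ is uniform in $\Z_W^L$.
Since $W^L=s^8$, the failure probability is at most $N^2W^{1-L}\le W/s^2=o(1)$.
\end{proof}

\begin{claim}\label{clm:no}
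Under $\Dno$, with probability at least $0.99-o(1)$, at least $2^{-L-3}\nu^2$ edges must be added in order to obtain diameter at most $D$.
\end{claim}
\begin{proof}
Call a planted pair $(i,j)$ \emph{isolated} if there is no other planted pair $(i',j')$ such that $i'$ shares a row with $i$ and $j'$ shares a column with $j$.
Given $(i,j)$, the two indices of any other planted pair are independent, and uniform in $[N]\setminus\{i\}$ and $[N]\setminus\{j\}$.
By Item~\ref{it:bal} of Claim~\ref{clm:maps}, and since $R_1R_2=400L^2N$, the probability that $(i,j)$ is not isolated is at most
\[
\frac N2\cdot\frac{2L}{R_1}\cdot\frac{2L}{R_2}=\frac1{200}.
\]
By Markov's inequality, at least $N/4$ planted pairs are isolated with probability at least $0.99$.
Each of them has difference zero with probability $2^{1-L}$, independently of the others and of the choice of the planted pairs.
So with probability at least $0.99-o(1)$ there are at least $2^{-L-2}N$ isolated pairs with difference zero.

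For each such $(i,j)$, each $t\in\Z_W$ and each $y\in[g]$, call $(u_{i,t,y},v_{j,t,y})$ a \emph{demand}.
There are at least $2^{-L-2}\nu^2$ demands, and their paths are pairwise disjoint.
Let $(u,v)$ be a demand. By~\eqref{eq:key}, the last vertices of its two paths are at distance more than $D$.
To bring them to distance at most $D$, we must add an edge that touches one of the two paths, or an edge that joins a neighbor of $u$ in $\cA$ to a neighbor of $v$ in $\cB$.

An edge of the first kind serves at most two demands.
Suppose that an edge of the second kind, between $(\ell,a,x)$ and $(\ell',b,c)$, serves $(u_{i,t,y},v_{j,t,y})$.
Then $a_\ell(i)=a$ and $b_{\ell'}(j)=b$, which determines the isolated pair $(i,j)$.
Next, $c=c_{\ell'}(j)+t$ determines $t$, and $x\in P_{w_\ell(i)-t,\,y}$ determines $y$.
So this edge serves only one demand. The number of added edges is therefore at least half the number of demands.
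\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oddlb}]
By Claim~\ref{clm:simulate}, the graphs have $M=O(\nu^2)=O(n)$ and maximum degree $O(\sqrt n)$.
So there is a constant $\eps>0$, depending only on $D$ and $\delta$, for which $\eps M<2^{-L-3}\nu^2$.
By Claims~\ref{clm:yao}, \ref{clm:yes} and~\ref{clm:no}, for large $k$ every tester with this $\eps$ has advantage at least $1/5$ on the two distributions.
By Claims~\ref{clm:indist} and~\ref{clm:simulate}, it makes more than $q/(L+1)$ queries.
Since $n=O(s^2W^{10})$, $\delta h\ge3$ and $h\ge20$,
\[
n^{3/4-\delta}=O\big(s^{3/2}\,W^{7.5-2\delta h^2}\big)=O\big(s^{3/2}\,W^{7.5-6h}\big)=o(q).
\]
The theorem follows, with one value of $n$ for each sufficiently large $k$.
\end{proof}

\appendix
\section{Appendix}

The following is a weak form of the skew set-pairs inequalities of Frankl~\cite{Fra82}, Kalai~\cite{Kal84} and Alon~\cite{Alo85}. We include a short proof.

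\begin{claim}\label{clm:setpairs}
For $i\in[t]$, let $E_i,F_i$ be sets of size at most $a$, and let $E'_i,F'_i$ be sets of size at most $b$.
Suppose that $(E_i\cap F'_j)\cup(E'_i\cap F_j)$ is empty when $i=j$ and nonempty when $i<j$. Then $t\le(b+2)^{2a}$.
\end{claim}
\begin{proof}
We may assume that $a$ and $b$ are integers and that the elements of the sets are real numbers. Define $t\times t$ matrices by
\[
\Phi_{ij}=\prod_{x\in E_i}\prod_{y\in F'_j}(x-y),\qquad \Psi_{ij}=\prod_{x\in F_j}\prod_{y\in E'_i}(x-y).
\]
Let $p_j(x)=\prod_{y\in F'_j}(x-y)$, a polynomial of degree at most $b$.
Then $\Phi_{ij}=\prod_{x\in E_i}p_j(x)$ is obtained by evaluating a polynomial of degree at most $a$, which depends only on $i$, at the $b+1$ coefficients of $p_j$.
There are at most $(b+2)^a$ monomials of degree at most $a$ in $b+1$ variables, so $\Phi$ has rank at most $(b+2)^a$. By symmetry, so does $\Psi$.
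Hence the entrywise product of $\Phi$ and $\Psi$ has rank at most $(b+2)^{2a}$.
By assumption, this product is triangular with nonzero diagonal entries, so its rank is $t$.
\end{proof}

\end{document}
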